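# A Nearly Tight Distortion Lower Bound for DAG Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *DAG cover* of a directed graph is a collection of DAGs on its vertex set such that no DAG underestimates a distance and every distance is approximated by some DAG. Assadi, Hoppenworth, and Wein [STOC'25] introduced DAG covers as a directed analog of tree covers. Filtser [SODA'26] showed that $O(\log n)$ DAGs with $\tilde O(m)$ additional edges achieve distortion $\tilde O(\log n)$. It remained open whether constant distortion is possible within this edge budget.

We prove that distortion $\Omega(\log n)$ is necessary, even with $n^{1-\varepsilon}$ DAGs and $m^{1+\varepsilon/50}$ additional edges, for every fixed $\varepsilon>0$. This matches the known distortion up to $\mathrm{poly}(\log\log n)$ factors. The bound on the number of DAGs is also nearly tight, since $n$ DAGs preserve all distances exactly.

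We also consider budgets of up to $m^{2-\varepsilon}$ edges. There, stochastic embeddings into DAGs still require expected distortion $\Omega(\log n)$, and covers with $g$ DAGs require distortion $\Omega(\log n/\log g)$. We match the latter bound up to a factor of $O(\log\log n)$ for $g\ge\log^3 n$. All our results are unconditional.

## 1 Introduction

Consider a directed graph $G=(V,E)$ with $n$ vertices and $m$ edges, and write $\delta_G(u,v)$ for the distance from $u$ to $v$. A *DAG cover* with *distortion* $\alpha$ is a collection of weighted DAGs $D_1,\dots,D_g$ on $V$ such that
$$\delta_G(u,v)\le\min_i\delta_{D_i}(u,v)\le\alpha\cdot\delta_G(u,v)\qquad\text{for all }u,v\in V.$$
An edge that belongs to some $D_i$ but not to $G$ is an *additional edge*.

DAG covers reduce distance problems on general digraphs to the acyclic case. The basic problem about them is to determine the trade-off between the distortion, the number of DAGs, and the number of additional edges. Distortion $1$ is easy at two extremes. The $n$ shortest-path trees achieve it with no additional edges, and two DAGs, following a vertex order and its reverse, achieve it with $n^2$ additional edges.

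Assadi, Hoppenworth, and Wein [AHW25] introduced DAG covers and singled out the budget of $\tilde O(m)$ additional edges.¹ Within this budget, they obtained polylogarithmic distortion with $O(\log n)$ DAGs, and Filtser [Fil26] improved the distortion to $\tilde O(\log n)$. On the negative side, distortion exactly $1$ requires polynomially many DAGs [AHW25]. To our knowledge, no superconstant lower bound on the distortion was known for this budget.

In undirected graphs, more trees give smaller distortion: $O(kn^{1/k})$ trees achieve distortion $O(k)$ [MN07]. One may hope for the same behavior in digraphs.

**Question 1.** *Can DAG covers with $\tilde O(m)$ additional edges achieve constant distortion, or even distortion $o(\log n)$, with polylogarithmically many DAGs? If not, do $n^{0.99}$ DAGs suffice?*

We show that the answer to both parts is negative.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$. For arbitrarily large $n$ there is an unweighted $n$-vertex digraph with $m$ edges on which every DAG cover with at most $n^{1-\varepsilon}$ DAGs and at most $m^{1+\varepsilon/50}$ additional edges has distortion $\Omega(\varepsilon\log n)$.*

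Together with [Fil26], this determines the optimal distortion for $\tilde O(m)$ additional edges up to $\mathrm{poly}(\log\log n)$ factors, for every number of DAGs between $\Theta(\log n)$ and $n^{1-\varepsilon}$.

Our starting point is the charging framework of Kadria and Roditty [KR26] for pivot-based distance oracles. They use high girth to show that an approximate path must *trace* the true shortest path. They then show that a stored distance helps few pairs, because it contains few *windows* of such paths. We use this argument to discard the pairs that benefit from additional edges, and we charge the remaining pairs to the topological orders of the DAGs.

¹ The notation $\tilde O(f)$ hides factors polylogarithmic in $f$. All upper bounds assume polynomially bounded weights.

### 1.1 Beyond Near-Linear Size: More Edges

The covers of [AHW25, Fil26] are sampled from *stochastic embeddings*, which are distributions over pairs of DAGs that approximate every distance in expectation (Definition 2). Filtser's embedding has expected distortion $\tilde O(\log n)$ and $\tilde O(m)$ edges per DAG. We show that even an almost quadratic number of edges cannot bring the expected distortion below $\log n$.

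**Theorem 2.** *Fix $\varepsilon\in(0,1)$. For arbitrarily large $n$ there is an unweighted $n$-vertex digraph with $m\ge n$ edges on which:*

1. *every stochastic embedding with at most $m^{2-\varepsilon}$ edges per DAG has expected distortion $\Omega(\log n)$;*
2. *for every $g\ge2$, every DAG cover with $g$ DAGs and at most $m^{2-\varepsilon}$ additional edges has distortion $\Omega(\log n/\log g)$.*

*The hidden constants depend only on $\varepsilon$.*

The exponent $2$ is optimal, since $n^2$ edges allow distortion $1$. In contrast to Theorem 1, the second bound decreases with $g$. The next theorem shows that this is unavoidable.

**Theorem 3.** *For every $k\ge1$, every digraph with $m\ge n$ edges and weights in $[1,n^{O(1)}]$ has a DAG cover with $O(n^{1/k}\log^2n)$ DAGs, distortion $O(k\log\log n)$, and $O(n\sqrt{m\log n})$ additional edges.*

Taking $k=4\log n/\log g$ shows that the second part of Theorem 2 is tight up to a factor of $O(\log\log n)$, whenever $\varepsilon<1/2$ and $\log^3n\le g\le n$.

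### 1.2 Related Work

**Known lower bounds for DAG covers.** Assadi, Hoppenworth, and Wein [AHW25] also construct graphs on which $n^{1-o(1)}$ DAGs are needed just to preserve reachability, with $n^{2-o(1)}$ additional edges. Those graphs are dense, and that budget is below the $\tilde O(m)$ of their upper bound.

Bhore et al. [BCC+26] show that, on the bidirected star, distortion below $2$ with $O(n^{2-\varepsilon})$ additional edges requires $\Omega(\log n)$ DAGs. They also study covers with Steiner vertices. Haeupler, Jiang, and Saranurak [HJS26] obtain distortion $1+\varepsilon$ at almost-linear size by allowing many copies of each vertex. Our lower bounds concern the original model, which allows neither. Table 1 summarizes the bounds.

| Reference | Type | Distortion | DAGs | Additional edges |
|---|---|---|---|---|
| [AHW25] | upper | $\mathrm{polylog}\,n$ | $O(\log n)$ | $\tilde O(m)$ |
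| [Fil26] | upper | $\tilde O(\log n)$ | $O(\log n)$ | $\tilde O(m)$ |
| [AHW25] | lower | $>1$ | $n^{c}$, for some $c>0$ | $\tilde O(m)$ |
| [BCC+26] | lower | $\ge2$ | $o(\log n)$ | $n^{2-\varepsilon}$ |
| **Theorem 1** | lower | $\Omega(\log n)$ | $n^{1-\varepsilon}$ | $m^{1+\varepsilon/50}$ |
| **Theorem 2** | lower | $\Omega(\log n/\log g)$ | $g$ | $m^{2-\varepsilon}$ |
| **Theorem 3** | upper | $O(k\log\log n)$ | $O(n^{1/k}\log^2 n)$ | $\tilde O(n\sqrt m)$ |

*Table 1: Bounds for DAG covers of general digraphs, for fixed $\varepsilon>0$.*

**Unique paths and decompositions.** We obtain unique paths from Behrend's sphere construction [Beh46] and Hesse's alternation of directions [Hes03]. Replacing the vertices of a unique-path graph by gadgets follows Abboud and Bodwin [AB17], and the lower bounds of [AHW25] also build on unique-path graphs. Lemma 6 is a simple variant of a theorem on random abelian lifts [ACKM19]. Lemma 7 uses Seymour's region growing [Sey95] (see also [BFHL25]), and guarantees of this kind are due to Haeupler, Hladík, Wang, and Zhang [HHWZ25]. We include proofs of both lemmas.

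**Organization.** Section 2 contains definitions and two basic constructions, and Section 3 outlines the proofs. We prove Theorem 1 in Section 4 and Theorems 2 and 3 in Section 5. Section 6 lists the remaining gaps.

## 2 Preliminaries

Walks in digraphs follow the directions of the edges, and may have length zero. If $v$ is reachable from $u$, we let $P(u,v)$ be a fixed shortest path from $u$ to $v$. An edge $(x,y)$ is *backward* in a vertex order $\prec$ if $y\prec x$.

A weighted DAG $D$ on $V$ is *dominating* if $\delta_D(u,v)\ge\delta_G(u,v)$ for all $u,v$. We call the edges of $D$ *hops*.

**Definition 1 (DAG cover).** A DAG cover with distortion $\alpha$ is a collection of dominating DAGs $D_1,\dots,D_g$ with $\min_i\delta_{D_i}(u,v)\le\alpha\,\delta_G(u,v)$ for all $u,v$. Its set of additional edges is $F=\bigl(\bigcup_iE(D_i)\bigr)\setminus E$.

**Definition 2 (Stochastic embedding).** A stochastic embedding with expected distortion $\alpha$ is a distribution over pairs $(D_1,D_2)$ of dominating DAGs with $\mathbb E[\min_i\delta_{D_i}(u,v)]\le\alpha\,\delta_G(u,v)$ for all $u,v$.

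The definition in [Fil26] also requires every reachable pair to be reachable in exactly one of the two DAGs. Our lower bound does not need this.

Let $G$ be unweighted and let $D$ be dominating. The *expansion* of a path in $D$ is the walk in $G$ obtained by substituting $P(x,y)$ for each hop $(x,y)$. The length of the expansion is at most the weight of the path. If $P(x,y)$ has at least two edges, then the hop $(x,y)$ is an additional edge.

Inner products and norms of functions on a finite set are taken with respect to the uniform probability measure. We write $J$ for the operator that replaces a function by its mean.

### 2.1 High-Girth Digraphs

We need a digraph in which short walks are unique and every order has many backward edges. We use the following theorem of Lubotzky, Phillips, and Sarnak [LPS88]. Let $p\equiv1\pmod4$ and $q\equiv1\pmod{4p}$ be primes, with $q$ sufficiently large. Then there is a $(p+1)$-regular graph on $q(q^2-1)/2$ vertices with girth at least $2\log_pq$, in which all adjacency eigenvalues except the largest have absolute value at most $2\sqrt p$.

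**Lemma 4 (The base digraph).** *There is a constant $d\ge10^8$ with the following property. For arbitrarily large $N$ there are an integer $\gamma=\Theta(\log N)$ and a simple $N$-vertex digraph $Y$, with all in-degrees and out-degrees equal to $d$, such that:*

*(a) two walks with the same first vertex, the same last vertex, and total length less than $\gamma$ are equal;*

*(b) the transition matrix $M$ of the random walk on $Y$ satisfies $\|M-J\|\le3/\sqrt d$;*

*(c) in every vertex order, at least $1/8$ of the edges are backward.*

*Proof.* Fix a prime $p\equiv 1\pmod 4$ with $p>10^8$, and let $X$ be a graph as above. Set $d=p-1$, $N=q(q^2-1)/2$, and $\gamma=\lfloor\log_pq\rfloor$. Since $X$ is regular of even degree, it has a $2$-factor by Petersen's theorem. Orienting the cycles of this $2$-factor defines a permutation $\pi$ of the vertices. Let $X'$ be the $d$-regular graph formed by the other edges. The digraph $Y$ has an edge $(y,\pi(z))$ for every vertex $y$ and every neighbor $z$ of $y$ in $X'$.

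A walk of length $j$ in $Y$ corresponds to a walk of length $2j$ in $X$. The latter alternates between $X'$ and the $2$-factor, so it never backtracks. Two walks as in (a) therefore give two non-backtracking walks in $X$ with fewer than $2\gamma$ edges in total. These edges form a forest, where a non-backtracking walk is determined by its endpoints. This proves (a).

On functions of mean zero, the adjacency matrix of $X'$ has norm at most $2\sqrt p+2\le3\sqrt d$. The matrix $dM$ is its product with a permutation matrix, which proves (b).

For (c), note that $N$ is even, and let $A$ and $B$ be the first and second halves of the order. The fraction of edges that go from $B$ to $A$ is $\langle1_B,M1_A\rangle\ge1/4-\|M-J\|\ge1/8$. ∎

### 2.2 Convex Sets

A subset $S$ of an abelian group is *$t$-convex* if, for all $1\le j\le t$ and $a,a_1,\dots,a_j\in S$, the equation $a_1+\dots+a_j=ja$ implies $a_1=\dots=a_j=a$.

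**Lemma 5 (after [Beh46]).** *Fix an integer $r\ge1$, and let $t=O(\log N)$ be a positive integer. For large enough $N$, some abelian group of order at most $N^{r+1}$ contains a $t$-convex set of size $N^r$.*

*Proof.* Let $h=4r+2$ and $b=\lceil hN^{1/4}\rceil$. The vectors of $\{1,\dots,b\}^h$ have at most $hb^2$ distinct Euclidean norms, so at least $b^{h-2}/h\ge N^r$ of them share a norm. Let $S$ consist of $N^r$ such vectors, viewed in $\mathbb Z_{tb}^h$. This group has order $N^{r+1/2}\cdot O(\log N)^h\le N^{r+1}$.

Suppose that $a_1+\dots+a_j=ja$ in the group. As integers, all coordinates of both sides lie in $[j,jb]$, so the equation holds in $\mathbb Z^h$. With the Euclidean inner product, $\sum_i|a_i-a|^2=2j|a|^2-2\,a\cdot\sum_ia_i=0$. ∎

## 3 Technical Overview

**The charging framework.** In both lower bounds we fix a family of paths, called *demands*, and argue in three steps.

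1. We show that a short walk between the endpoints of a demand traces the demand.
2. We discard the *aligned* demands, which share a window with $P(x,y)$ for some additional edge $(x,y)$. Few demands contain any given window, so few are discarded.
3. A DAG can approximate a remaining demand only if its topological order largely agrees with the demand. We bound the number of demands for which one order does so.

The first two steps adapt [KR26]. The third uses acyclicity.

**Few additional edges.** In the digraph $Y$, every order reverses a constant fraction of the edges, and avoiding a reversed edge costs $\Omega(\log N)$. This defeats a single DAG. To defeat many DAGs, we route each demand through $\Theta(\log N)$ small gadgets derived from $Y$, using an independent random edge in each. Convexity forces every walk between the endpoints to visit the same gadgets, so the detours add up.

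An order is then very unlikely to agree with a given demand. There are $n^{2-O(\varepsilon)}$ independent groups of demands and only $2^{O(n\log n)}$ orders, so a union bound shows that every order serves only $O(n)$ groups.

**Many additional edges.** With $m^{2-\varepsilon}$ edges, a cover can jump over small gadgets. We therefore use one large lift of $Y$, in which there are almost $m^2$ distinct windows of constant length $r$. A non-aligned demand must be followed with hops of length less than $r$. Since the lift is an expander, the fraction of demands on which such hops can all go forward decreases exponentially in the length of the demand.

## 4 The Lower Bound for Few Additional Edges

In this section we prove Theorem 1. Let $Y$, $N$, $d$, and $\gamma$ be as in Lemma 4, with $N$ sufficiently large in terms of $\varepsilon$. Set $r=\lceil15/\varepsilon\rceil$, and let $t$ be the smallest even integer that is at least $128(2r+8)\ln N$. By Lemma 5, there are abelian groups $Q,R$ and $t$-convex sets $T\subseteq Q$ and $A\subseteq R$ with
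$$|T|=N^r,\qquad|Q|\le N^{r+1},\qquad|A|=N,\qquad|R|\le N^2.$$
We call the elements of $T$ *slopes* and those of $A$ *letters*. Fix a bijection $a\mapsto\bar a$ from $A$ to $\mathbb Z_N$.

**The graph.** Let $Y^*$ be the digraph on $V(Y)\times\mathbb Z_N$ with an edge from $(y,i)$ to $(y',i')$ for every edge $(y,y')$ of $Y$ and all $i,i'$. For every $0\le j\le t$, $x\in Q$, and $z=(z_0,z_1)\in R^2$, the graph $G$ contains a separate copy of $Y^*$. We call it the *gadget* $(j,x,z)$, and say that it lies in *layer* $j$.

A *line* is a pair $\lambda=(x,\tau)\in Q\times T$. For every line $\lambda$ and every $0\le j\le t$, choose an independent, uniformly random edge $((y,i),(y',i'))$ of $Y^*$, and define
$$\mathrm{in}_{\lambda,j}(a)=(y,i+\bar a),\qquad\mathrm{out}_{\lambda,j}(a)=(y',i'+\bar a)\qquad(a\in A).$$
Both maps are injective.

For every line $\lambda=(x,\tau)$, every $0\le j<t$, every $z\in R^2$, and every $a\in A$, we add a *connector*. This is an edge from the vertex $\mathrm{out}_{\lambda,j}(a)$ of the gadget $(j,x+j\tau,z)$ to the vertex $\mathrm{in}_{\lambda,j+1}(a)$ of the gadget $(j+1,x+(j+1)\tau,z')$. Here $z'$ is obtained from $z$ by adding $a$ to coordinate $j\bmod2$.

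The indices of the two gadgets determine the line and the letter of a connector. In particular, two gadgets are joined by at most one connector.

**The demands.** A demand is specified by a line $\lambda=(x,\tau)$, an element $z\in R^2$, and two letters $a_0,a_1$. Write $a_j=a_{j\bmod2}$ for every integer $j$. The demand visits gadgets $H_0,\dots,H_t$, where $H_0=(0,x,z)$, and $H_{j+1}$ is reached from $H_j$ by the connector with line $\lambda$ and letter $a_j$. These gadgets do not depend on the random choices.

Inside $H_j$, let $u_j=\mathrm{in}_{\lambda,j}(a_{j-1})$ and $v_j=\mathrm{out}_{\lambda,j}(a_j)$. Then $(u_j,v_j)$ is an edge of $H_j$, and the demand is the path
$$u_0\to v_0\to u_1\to v_1\to\dots\to u_t\to v_t$$
of length $2t+1$.

There are $L=|Q|N^r\le N^{2r+1}$ lines. Each line has $|R|^2N^2\le N^6$ demands, so the number of demands is $K=L|R|^2N^2$. The graph has $tK/N$ connectors and $ndN$ gadget edges. Hence
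$$n=(t+1)|Q||R|^2N^2=\frac{(t+1)K}{N^r}\le N^{r+8},\qquad m\le\frac{2tK}N.\tag{4.1}$$

Consider a DAG cover of $G$ with $g\le n^{1-\varepsilon}$ DAGs and $|F|\le m^{1+\varepsilon/50}$. Since $\varepsilon r\ge15$, $r+8\le24/\varepsilon$, and $m\le n^2$, we have
$$g\le N^{r-7},\qquad|F|\le mN^{0.96}.\tag{4.2}$$

First, we show that every walk between the endpoints of a demand traces it, except for long detours inside gadgets.

**Claim 1.1.** *Every walk from $u_0$ to $v_t$ uses exactly the connectors of the demand. Inside each $H_j$, it either consists of the single edge $(u_j,v_j)$ or has at least $\gamma-1$ edges.*

*Proof.* No edge returns to an earlier layer, so the walk uses exactly one connector between every two consecutive layers. Since it leads from $H_0$ to $H_t$, the slopes of its $t$ connectors sum to $t\tau$. The letters of the connectors that leave even layers sum to $(t/2)a_0$, and the other letters sum to $(t/2)a_1$. By convexity, all slopes and letters are those of the demand. Thus the walk visits the same gadgets through the same connectors.

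Its part inside $H_j$ leads from $u_j$ to $v_j$, and projects to a walk of the same length between the endpoints of an edge of $Y$. If this length is less than $\gamma-1$, then it equals $1$ by Lemma 4(a). ∎

Second, we discard the demands that additional edges can help. A *window* of a demand is a subpath with two edges, so it consists of a connector and a gadget edge. A demand is *aligned* if one of its windows is a subpath of $P(x,y)$ for some $(x,y)\in F$.

**Claim 1.2.** *At most $K/2$ demands are aligned.*

*Proof.* We show that a window determines its demand. Its connector, say from layer $j$ to layer $j+1$, determines $\lambda$, $a_j$, and $H_j$. Its third vertex is $\mathrm{in}_{\lambda,j}(a_{j-1})$ or $\mathrm{out}_{\lambda,j+1}(a_{j+1})$, which determines the other letter. The two letters and $H_j$ determine $z$.

A path $P(x,y)$ has at most $t$ connectors, so it contains at most $2t$ windows. By (4.1) and (4.2), the number of aligned demands is at most $2t|F|\le4t^2N^{-0.04}K\le K/2$. ∎

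**Claim 1.3.** *Let $D$ be a DAG of the cover, with topological order $\prec$. If a demand is not aligned and $\beta$ of its edges $(u_j,v_j)$ are backward in $\prec$, then $\delta_D(u_0,v_t)\ge\beta(\gamma-1)$.*

*Proof.* Let $W$ be the expansion of any path from $u_0$ to $v_t$ in $D$, and let $(u_j,v_j)$ be backward. Suppose that $W$ crosses $H_j$ by this single edge. The edge lies on $P(x,y)$ for some hop $(x,y)$ of the path. Since $x\prec y$, this hop is not $(u_j,v_j)$, so $P(x,y)$ also contains the preceding or the following edge of $W$.

By Claim 1.1, that edge is a connector of the demand. Hence $(x,y)\in F$ and $P(x,y)$ contains a window of the demand, a contradiction. Claim 1.1 now shows that $W$ has at least $\gamma-1$ edges inside $H_j$. Summing over the backward edges proves the claim. ∎

Third, we bound the number of demands that one order can serve. An order *favors* a demand if at most $(t+1)/16$ of the edges $(u_j,v_j)$ are backward. It favors a line if it favors some demand of that line.

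**Claim 1.4.** *With positive probability, every order of $V$ favors fewer than $3n$ lines.*

*Proof.* In every order of $Y^*$, at least $1/8$ of the edges are backward. To see this, choose one copy $(y,i)$ of each $y\in V(Y)$ uniformly and independently. The chosen vertices span a copy of $Y$, to which Lemma 4(c) applies, and a uniform edge of this random copy is a uniform edge of $Y^*$.

Fix an order of $V$ and a demand. The edges $(u_j,v_j)$ are independent, and each is uniform in its gadget. By Hoeffding's inequality, the demand is favored with probability at most $e^{-(t+1)/128}\le N^{-2r-8}$. A line is therefore favored with probability at most $N^{-2r-2}$.

These events are independent for distinct lines. Hence the probability that the order favors at least $3n$ lines is at most
$$\bigl(L\cdot N^{-2r-2}\bigr)^{3n}\le N^{-3n}.$$
Only the restrictions of the order to the gadgets matter, and there are $((N^2)!)^{n/N^2}\le N^{2n}$ choices for them. A union bound completes the proof. ∎

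The event of Claim 1.4 does not involve the cover, and we let $G$ be a graph for which it holds. All lines have equally many demands. By (4.1) and (4.2), the fraction of demands favored by at least one of the $g$ topological orders is at most
$$g\cdot\frac{3n}L\le N^{r-7}\cdot3(t+1)N^{6-r}<\frac12.$$
By Claim 1.2, some demand is neither aligned nor favored by any of these orders. For this demand, Claim 1.3 gives
$$\frac{\min_i\delta_{D_i}(u_0,v_t)}{\delta_G(u_0,v_t)}\ge\frac{(t+1)(\gamma-1)}{16(2t+1)}\ge\frac{\gamma-1}{32}=\Omega(\log N)=\Omega(\varepsilon\log n).$$
This proves Theorem 1. ∎

**Remark 1.** These graphs are dense. Adding isolated vertices at most squares $n$ and gives graphs with $m=O(n)$. On them, the same bound holds for covers with up to $n^{(1-\varepsilon)/2}$ DAGs.

## 5 Bounds for Many Additional Edges

### 5.1 The Lower Bound

We begin by lifting $Y$ to a much larger expander. Given a finite abelian group $\Gamma$ and a map $\omega:E(Y)\to\Gamma$, let $M_\omega$ be the transition matrix on $V(Y)\times\Gamma$ that moves from $(y,x)$ to $(y',x+\omega(y,y'))$, for a uniformly random edge $(y,y')$ leaving $y$.

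**Lemma 6.** *If $|\Gamma|\le e^N$, then $\|M_\omega-J\|\le1/2$ for some $\omega$.*

*Proof.* Choose the values of $\omega$ uniformly and independently. The characters $\chi$ of $\Gamma$ split $M_\omega$ into orthogonal blocks $M_\chi$, where $M_\chi(y,y')=M(y,y')\chi(\omega(y,y'))$. Lemma 4(b) handles the trivial character. It remains to show that $\|M_\chi\|\le1/2$ for all the others.

For sign functions $f,h$ on $V(Y)$, the quantity $\langle f,M_\chi h\rangle$ is an average of $dN$ independent variables with mean zero and modulus one. By Hoeffding's inequality, its real and imaginary parts both have absolute value at most $3/\sqrt d$, except with probability $4e^{-4.5N}$. There are at most $4^Ne^N$ triples $(f,h,\chi)$, so we can fix $\omega$ such that $|\langle f,M_\chi h\rangle|\le5/\sqrt d$ for all of them. Taking convex combinations and separating real and imaginary parts gives $|\langle f,M_\chi h\rangle|\le1280/\sqrt d$ for all complex $f,h$ bounded by $8$ in modulus.

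Now let $\|f\|_2=\|h\|_2=1$. Write $f=f_0+f_1$, where $f_1$ consists of the entries of modulus above $8$, and split $h$ in the same way. Then $\|f_1\|_1\le1/8$, so Lemma 4(b) gives
$$|\langle f_1,M_\chi h\rangle|\le\langle|f_1|,M|h|\rangle\le1/8+3/\sqrt d.$$
The same bound holds for $|\langle f_0,M_\chi h_1\rangle|$. Adding the bound for $\langle f_0,M_\chi h_0\rangle$, we get $\|M_\chi\|\le1/4+1286/\sqrt d\le1/2$. ∎

*Proof of Theorem 2.* Set $r=\lceil8/\varepsilon\rceil$, and let $Y$, $N$, $d$, and $\gamma$ be as in Lemma 4, with $N$ sufficiently large. By Lemma 5, there is a $\gamma$-convex set $A$ of $N^r$ letters in an abelian group $Q$ of order at most $N^{r+1}$. Let $\Gamma=Q^r$, and let $\omega$ be given by Lemma 6.

**The graph.** For a letter $a$, define a permutation of $\Gamma$ by
$$\Phi_a(x_1,\dots,x_r)=(x_2,\dots,x_r,x_1+a).$$
The graph $G$ has vertex set $V(Y)\times\Gamma$. For every edge $(y,y')$ of $Y$, every $x\in\Gamma$, and every letter $a$, it has an edge from $(y,x)$ to $(y',\Phi_a(x)+\omega(y,y'))$. Each edge determines its letter. We have $n\ge N^{r^2+1}$ and $m=ndN^r\le N^{r^2+2r+2}$. Since $\varepsilon r\ge8$,
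$$m^{2-\varepsilon}\le N^{2r^2}.\tag{5.1}$$

Let $M_a$ be the transition matrix that follows a uniformly random outgoing edge with letter $a$. It is the product of a permutation matrix and $M_\omega$. Thus it is doubly stochastic, and $\|M_a-J\|\le1/2$.

**The demands.** Given $g\ge2$, set $w=17r+\lceil\log_2(4g)\rceil$ and $c=2rw=O(\log g)$. We may assume that $c\le\gamma/2$, since otherwise $\log n/\log g=O(1)$ and there is nothing to prove.

A demand is a walk $v_0,\dots,v_c$ whose sequence of letters has period $r$. A uniformly random demand is obtained by choosing $v_0$, the first $r$ letters, and the successive edges of $Y$ uniformly. Conditioned on the letters, each $v_j$ is uniform in $V$.

Let $D_1,\dots,D_g$ be dominating DAGs whose set $F$ of additional edges satisfies $|F|\le2m^{2-\varepsilon}$. We show that
$$\min_i\delta_{D_i}(v_0,v_c)\ge\gamma/2\quad\text{for at least half of the demands.}\tag{5.2}$$

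First, we prove that short walks trace the demands.

**Claim 2.1.** *A demand is the only possible walk from $v_0$ to $v_c$ with fewer than $\gamma/2$ edges.*

*Proof.* By Lemma 4(a), such a walk has the same projection to $Y$ as the demand. In particular, it has length $c$. Let $a'_1,\dots,a'_c$ be its letters, and let $a_1,\dots,a_c$ be those of the demand.

Consider the difference between the $\Gamma$-coordinates of the two walks. The values of $\omega$ cancel, so step $j$ applies the map $\Phi_{a'_j-a_j}$ to this difference. Since $r$ divides $c$, the $i$-th coordinate of the final difference is $\sum_{j\equiv i\ (\mathrm{mod}\ r)}(a'_j-a_i)$. These sums are zero, so convexity gives $a'_j=a_j$ for all $j$. ∎

Second, we discard the aligned demands. A *window* is now a walk with $r$ edges. A demand is *aligned* if it shares a window with $P(x,y)$ for some $(x,y)\in F$ with $\delta_G(x,y)\le c$.

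**Claim 2.2.** *At most $1/4$ of the demands are aligned.*

*Proof.* A window at a given position fixes all $r$ letters of the demand and one of its vertices. It therefore appears at that position of a random demand with probability at most $N^{-r^2}/n\le N^{-2r^2-1}$. There are at most $c|F|$ relevant windows and at most $c$ positions. By (5.1), the aligned fraction is at most $2c^2/N\le1/4$. ∎

Suppose that a demand is not aligned and that $\delta_D(v_0,v_c)<\gamma/2$ for one of the DAGs $D$. By Claim 2.1, a shortest path of $D$ expands to the demand. Each of its hops spans fewer than $r$ edges, since a longer hop would belong to $F$ and make the demand aligned. Hence the path visits one of every $r$ consecutive vertices of the demand. For the topological order $\prec$ of $D$, there are thus positions $j_1,\dots,j_w$ with
$$2r(i-1)<j_i\le2r(i-1)+r\quad\text{for all }i,\qquad v_{j_1}\prec v_{j_2}\prec\dots\prec v_{j_w}.$$
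We say that an order *favors* a demand if such positions exist.

Third, we bound the fraction of favored demands by an expander-walk estimate in the style of [AKS87].

**Claim 2.3.** *Every order favors at most a $1/(4g)$ fraction of the demands.*

*Proof.* Cut the order into $16r$ consecutive blocks, each with at most $n/(8r)$ vertices. For a block $B$, let $\Pi_B$ be multiplication by $1_B$. Condition on the letters of a random demand, and fix positions $j_1,\dots,j_w$ and blocks $B_1,\dots,B_w$.

The transition matrix $S_i$ from position $j_i$ to position $j_{i+1}$ is a product of more than $r$ matrices $M_a$. Since they are doubly stochastic, $S_i-J$ is the product of the matrices $M_a-J$. Therefore
$$\|\Pi_{B_i}S_i\Pi_{B_{i+1}}\|\le\|\Pi_{B_i}J\Pi_{B_{i+1}}\|+2^{-r}\le\frac1{8r}+2^{-r}\le\frac1{4r}.$$
The probability that $v_{j_i}\in B_i$ for all $i$ is $\bigl\langle1,\prod_{i<w}(\Pi_{B_i}S_i\Pi_{B_{i+1}})1\bigr\rangle\le(4r)^{-(w-1)}$.

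There are $r^w$ choices of positions and at most $2^{w+16r}$ nondecreasing sequences of blocks. The favored fraction is thus at most
$$r^w\,2^{w+16r}\,(4r)^{-(w-1)}=4r\cdot2^{16r-w}\le2^{17r-w}\le\frac1{4g}.\qquad∎$$

By Claims 2.2 and 2.3, at least half of the demands are neither aligned nor favored by any of the $g$ topological orders. This proves (5.2). Since $\delta_G(v_0,v_c)\le c$, a cover has distortion at least $\gamma/(2c)=\Omega(\log n/\log g)$.

For a stochastic embedding, take $g=2$, so that $c=O(1)$. Every pair in its support satisfies (5.2). Averaging over the demands and the embedding gives a demand with $\mathbb E[\min_i\delta_{D_i}(v_0,v_c)]\ge\gamma/4$. The expected distortion is therefore at least $\gamma/(4c)=\Omega(\log n)$. ∎

### 5.2 A Nearly Matching Upper Bound

In an *ordered partition* of the vertices into clusters, an edge is backward if it leads to an earlier cluster. We need a partition in which an entire short path has no backward edge with noticeable probability.

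**Lemma 7.** *Let $G$ have positive weights and $n\ge4$ vertices. Let $\rho>0$ and $\Delta=14\rho\lceil\log_2\log_2n\rceil$. Every nonempty $U\subseteq V$ has a random ordered partition such that:*

*(a) $\delta_G(x,y)\le\Delta$ whenever $x$ and $y$ are in the same cluster;*

*(b) every set $X$ of edges of $G[U]$ with total weight $w\le\rho$ has no backward edge with probability at least $|U|^{-w/\rho}$.*

*Proof.* We use induction on $|U|$. If all distances between vertices of $U$ are at most $\Delta$, we take a single cluster. Otherwise, choose $u,v\in U$ with $\delta_G(u,v)>\Delta$. The out-ball of $u$ and the in-ball of $v$ of radius $\Delta/2$ are disjoint, so one of them contains at most half of $U$. After reversing all edges and orders if necessary, it is the former.

Let $B_\theta=\{x\in U:\delta_G(u,x)\le\theta\}$. On $[0,\Delta/2]$, the function $\ln(|U|/|B_\theta|)$ is nonincreasing and takes values in $[\ln2,\ln n]$. It cannot drop by a factor greater than $2$ on each of $\lceil\log_2\log_2n\rceil$ consecutive intervals. Hence, on some interval $[\theta_0,\theta_0+7\rho]$, it stays in $[a,2a]$ for some $a\ge\ln2$.

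Set $\kappa=a/(2\rho)$ and $b=e^{-2a}\le a/2$. Choose $\xi\in[0,7\rho]$ with density proportional to $e^{-\kappa\xi}$, and let $B=B_{\theta_0+\xi}$. Partition $U\setminus B$ and $B$ recursively and independently, and place the clusters of $B$ last. Property (a) holds by induction.

For (b), let $Z$ be the set of values of $\xi$ for which an edge of $X$ leaves $B$. Each edge contributes an interval no longer than its weight, so $Z$ has measure $|Z|\le w$. Fix $\xi\notin Z$, and let $w'$ be the weight of the edges of $X$ inside $B$. An edge of $X$ that leaves a smaller ball now lies inside $B$, so $w'\ge|Z\cap[0,\xi]|$.

We have $|B|\le e^{-a}|U|$ and $|U\setminus B|\le e^{-b}|U|$. By induction, the conditional probability that $X$ has no backward edge is at least
$$|B|^{-w'/\rho}\,|U\setminus B|^{-(w-w')/\rho}\ge|U|^{-w/\rho}\,e^{bw/\rho}\,e^{\kappa|Z\cap[0,\xi]|}.$$
We integrate over $\xi\notin Z$, substituting $y=\xi-|Z\cap[0,\xi]|$. The overall probability is at least
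$$|U|^{-w/\rho}\,e^{bw/\rho}\cdot\frac{1-e^{-\kappa(7\rho-|Z|)}}{1-e^{-7\kappa\rho}}.$$
For $y\ge6\rho$, the derivative of $\ln(1-e^{-\kappa y})$ is at most $\kappa/(e^{3a}-1)\le\kappa/(ae^{2a})\le b/\rho$. Since $|Z|\le w\le\rho$, the last fraction is at least $e^{-bw/\rho}$, which proves (b). ∎

*Proof of Theorem 3.* The *roundtrip distance* of $x$ and $y$ is $\delta_G(x,y)+\delta_G(y,x)$. Set $s=\lceil n\sqrt{(\log n)/m}\rceil$. Let $S(y)$ consist of the $s$ vertices nearest to $y$ in roundtrip distance, or of the entire strongly connected component of $y$ if it has fewer than $s$ vertices. By random sampling, there is a set of $O((n/s)\log n)$ *hubs* that meets every set $S(y)$ of size $s$.

**The hops.** We use the following hops between distinct vertices, each weighted by its distance in $G$:

- $(x,y)$ for all $y\in V$ and $x\in S(y)$;
- $(x,y')$ for all $(y,y')\in E$ and $x\in S(y)$;
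- all pairs at finite distance in which one endpoint is a hub.

There are $O(ms+(n^2/s)\log n)=O(n\sqrt{m\log n})$ hops. Every vertex order defines a dominating DAG, consisting of the hops that go forward in it.

**The orders.** We take $\lceil18\ln n\rceil$ uniformly random orders. In addition, for each of the $O(\log n)$ distance scales $\sigma=1,2,4,\dots$, we sample $\lceil3n^{1/k}\ln n\rceil$ partitions of $V$ from Lemma 7 with $\rho=k\sigma$. We refine each partition into two vertex orders that are opposite inside every cluster. This gives $O(n^{1/k}\log^2n)$ DAGs.

Fix $u,v$ with $\sigma/2<\delta_G(u,v)\le\sigma$, and let $\Delta=O(k\sigma\log\log n)$ be the corresponding bound of Lemma 7.

**Case 1: some hub $z$ is within roundtrip distance $2\Delta$ of a vertex of $P(u,v)$.** Then
$$\delta_G(u,z)+\delta_G(z,v)\le\delta_G(u,v)+2\Delta=O(k\log\log n)\cdot\delta_G(u,v).$$
The route through $z$ has at most two hops, and it goes forward in a random order with probability at least $1/6$. Hence some DAG contains it, except with probability $n^{-3}$.

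**Case 2: there is no such hub.** For every $y\in P(u,v)$, all vertices within roundtrip distance $2\Delta$ of $y$ belong to $S(y)$. Otherwise, $S(y)$ would consist of $s$ such vertices and would contain a hub. In particular, at scale $\sigma$ the cluster of $y$ is always contained in $S(y)$.

Except with probability $n^{-3}$, some partition at this scale has no backward edge on $P(u,v)$. The path then meets each cluster in a single segment. Let $x_i$ and $y_i$ be the first and last vertices of the $i$-th segment, for $1\le i\le j$.

Since $x_i\in S(y_i)$ and $(y_i,x_{i+1})\in E$, each $(x_i,x_{i+1})$ is a hop, and it goes forward in both refinements. If $x_j\ne v$, then $(x_j,v)$ is also a hop, and it goes forward in one of the two refinements. That DAG preserves $\delta_G(u,v)$ exactly.

A union bound over the at most $n^2$ pairs completes the proof. ∎

## 6 Discussion

**DAG covers versus tree covers.** In undirected graphs, distortion $O(k)$ costs about $n^{1/k}$ trees. By Theorem 1, digraphs have no comparable trade-off under a near-linear edge budget. By Theorems 2 and 3, the trade-off returns, up to a factor of $O(\log\log n)$, once $\tilde O(m^{3/2})$ additional edges are allowed.

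**Open problems.** Our bounds leave a gap of $\mathrm{poly}(\log\log n)$ in the distortion. In Theorem 3, the gap comes entirely from the directed decomposition of Lemma 7.

**Problem 1.** *Do $\tilde O(m)$ additional edges and polylogarithmically many DAGs suffice for distortion $O(\log n)$?*

We also do not locate the edge budget at which the two regimes meet.

**Problem 2.** *What is the infimum of the exponents $\theta$ for which $m^{\theta}$ additional edges and $n^{o(1)}$ DAGs always achieve distortion $o(\log n)$?* Theorems 1 and 3 place it in $(1,3/2]$.
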